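\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Om}{\Omega}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{On a sharp inequality for the efficiency of the torsion function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We give a short proof of the sharp inequality of van den Berg, Bucur and Kappeler
between the mean, the maximum and the Dirichlet integral of a function in
$H_0^1(\Om)$, including the case of equality. It rests on one application of the
Cauchy--Schwarz inequality, and is the same in all dimensions. The accompanying
bounds for the torsion function and the first Dirichlet eigenvalue are obtained
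with better constants. We also give short arguments for their results on
eigenfunctions of efficiency close to $1$ and on Schr\"odinger operators.
\end{abstract}

\noindent Mathematics Subject Classification: 35J25, 35P15, 49Q10.

\smallskip
\noindent\textbf{Keywords}: Torsion function, first Dirichlet eigenfunction,
efficiency, isoperimetric inequality.

\section{Introduction and main results}\label{sec1}

Throughout, $\Om\subset\R^m$ is open and its Lebesgue measure satisfies
$0<|\Om|<\infty$. We write $v_\Om\in H_0^1(\Om)$ for the torsion function, which
solves $-\Delta v_\Om=1$. We write $\lambda_1(\Om)$ for the first Dirichlet
eigenvalue, and $\varphi_\Om\ge0$ for an associated eigenfunction. Both functions
are bounded, and $\varphi_\Om$ is unique up to a factor when $\Om$ is connected.
The open ball of radius $R$ about $p$ is $B(p;R)$. We abbreviate $B_R=B(0;R)$,
$\omega_m=|B_1|$ and $\fint_\Om u=|\Om|^{-1}\int_\Om u$.

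\begin{definition}
The efficiency of a bounded, non-negative, non-zero function $f$ on $\Om$ is
$\|f\|_\infty^{-1}\fint_\Om f$. It is denoted by $\Phi(\Om)$ for $f=v_\Om$, and
by $E(\Om)$ for $f=\varphi_\Om$.
\end{definition}

Payne and Stakgold \cite{PS} proved that $E(\Om)\le2/\pi$ for bounded convex
sets, and Della Pietra \cite{DP} has recently extended this to bounded planar
domains with at most one hole. Without geometric restrictions, both $\Phi$ and
$E$ have supremum $1$ when $m\ge2$; see \cite{HLP} and \cite{BBK} respectively.
The principal quantitative result of van den Berg, Bucur and Kappeler
\cite[Theorem 3]{BBK} measures the cost of approaching this supremum. Our main
purpose is to give a simple proof of it, in the following form.

\begin{theorem}\label{the1}
Let $m\ge2$.
\begin{itemize}
\item[\textup{(i)}] Every non-zero $u\in H_0^1(\Om)\cap L^\infty(\Om)$ with
$\fint_\Om u\ge\frac{2}{m+2}\|u\|_\infty$ satisfies
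\begin{equation}\label{e1}
\bigg(\frac{\omega_m}{|\Om|}\bigg)^{(m-2)/m}
\bigg(\|u\|_\infty-\fint_\Om u\bigg)\int_\Om|\nabla u|^2
\ge\frac{4m^2}{(m+2)^2}\,\omega_m\|u\|_\infty^3 .
\end{equation}
The two sides are equal precisely when $\Om$ is a ball, up to a set of capacity
zero, and $u$ is a positive multiple of $v_\Om$.
\item[\textup{(ii)}] We have
\begin{equation}\label{e2}
\lambda_1(\Om)^{-1}\le\|v_\Om\|_\infty\le
\frac{m+2}{2m^2}\bigg(\frac{|\Om|}{\omega_m}\bigg)^{2/m}(1-\Phi(\Om)).
\end{equation}
\item[\textup{(iii)}] For connected $\Om$,
\begin{equation}\label{e3}
\lambda_1(\Om)\ge
\frac{2m^2}{m+2}\bigg(\frac{\omega_m}{|\Om|}\bigg)^{2/m}(1-E(\Om))^{-1}.
\end{equation}
\end{itemize}
\end{theorem}

Sets of capacity zero do not affect $H_0^1(\Om)$, and are left implicit in
\cite{BBK}. The constants in (ii) and (iii) are better than those in \cite{BBK}
by the factor $(m+2)/2$, and balls give equality in the second inequality
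of \eqref{e2}.

The only earlier proof of (i) known to us is the one in \cite[Section 5]{BBK}.
It passes by symmetrisation to a radial obstacle problem. Two ranges of the mean
are handled by different methods, $m=4,5$ need numerical checks, and $m=2,3$ need
the explicit solution of the obstacle problem together with a regularity theorem.
The case of equality relies on the theorem of Brothers and Ziemer \cite{BZ}.

None of these steps is needed below. We estimate a weighted integral of
$|\nabla u|$ from below by the coarea formula and the isoperimetric inequality,
and from above by the Cauchy--Schwarz inequality. This combination of tools is
classical \cite{PSz,T}. What we add is the weight \eqref{e6}, which is adapted to
the mean of $u$ and gives the sharp constant at once. Parts (ii) and (iii) follow
by integrating Talenti's bound for the distribution function \cite{T}, which was
used in a similar way for P\'olya's functional in \cite[Section 2]{BFNT}. We
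include its short derivation.

\medskip

The other two theorems are supplements, and play no part in the proof of
Theorem \ref{the1}. The first is \cite[Theorem 2]{BBK}.

\begin{theorem}\label{the2}
For $m\ge2$ and $\varepsilon>0$ there is a bounded, connected, open set
$\Om\subset\R^m$ with $E(\Om)>1-\varepsilon$.
\end{theorem}

In \cite{BBK} this is deduced from the density theorem of Dal Maso and Mosco for
$\gamma$-convergence. We instead write down the eigenfunction, and take for $\Om$
one of its nodal domains. The radial profile which we approximate is taken from
\cite{BBK}, and the idea that many small holes act as a potential comes from
homogenisation \cite{CM,HLP}. Producing domains from explicit solutions of the
Helmholtz equation is a familiar device; see for instance
\cite[Section 2.3]{CHLX}.

Finally, let $V:\Om\to[0,\infty)$ be measurable, and let $L=-\Delta+V$ be defined
by its quadratic form on $H_0^1(\Om)\cap L^2(V\,dx)$, a space which we assume to
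be non-trivial. Let $v_{\Om,V}$ solve $Lv=1$, let $\varphi_{\Om,V}\ge0$ be a
first eigenfunction, and let $\Phi(\Om,V)$ and $E(\Om,V)$ be their efficiencies.
Put $d_\Om(x)=\operatorname{dist}(x,\R^m\setminus\Om)$. The following three
inequalities replace the heat kernel arguments given for Theorems 1 and 4
in \cite{BBK}.

\begin{theorem}\label{the3}
Let $m\ge1$ and $c>0$.
\begin{itemize}
\item[\textup{(i)}] If $0\le V\le c$, then
$v_{\Om,V}\le v_\Om\le(1+c\|v_\Om\|_\infty)\,v_{\Om,V}$.
\item[\textup{(ii)}] For $x\in\Om$, we have
$0\le1-c\,v_{\Om,c}(x)\le e^{m/3}e^{-c^{1/2}d_\Om(x)/2}$.
\item[\textup{(iii)}] For every $V$ as above,
$\|\varphi_{\Om,V}\|_1/\|\varphi_{\Om,V}\|_2\le\|v_{\Om,V}\|_1/\|v_{\Om,V}\|_2$.
\end{itemize}
\end{theorem}

Sections \ref{sec2}, \ref{sec3} and \ref{sec4} contain the proofs of the three
theorems, and can be read independently. At the end of Section \ref{sec4} we
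recover Theorems 1 and 4 of \cite{BBK}, apart from one assertion, which we
correct.

\section{Proof of Theorem \ref{the1}}\label{sec2}

We use two classical facts. The coarea formula \cite[Theorem 3.40]{AFP} gives
\[
\int_{\R^m}g(u)|\nabla u|=\int_\R g(t)\Per(\{u>t\})\,dt
\]
for $u\in W^{1,1}(\R^m)$ and Borel $g:\R\to[0,\infty)$. The isoperimetric
inequality \cite[Theorem 14.1]{M} states that
$\Per(A)\ge m\omega_m^{1/m}|A|^{1-1/m}$ if $0<|A|<\infty$, with equality only if
$A$ is a ball up to a null set.

By scaling we assume that $|\Om|=\omega_m$. Given $u\in H_0^1(\Om)$ with
$\|u\|_\infty=1$, extended by zero to $\R^m$, put
\[
\theta=\fint_\Om u,\qquad \mu(t)=\frac{|\{x\in\Om:u(x)>t\}|}{|\Om|},\quad t\in\R.
\]
The two facts above combine to give
\begin{equation}\label{e4}
\fint_\Om g(u)|\nabla u|\ge m\int_0^1g(t)\mu(t)^{1-1/m}\,dt.
\end{equation}
Note that $\mu(t)<1$ for $0<t<1$, since otherwise \eqref{e4} with
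$g=\one_{(0,t)}$ would read $0\ge mt$. Hence
\begin{equation}\label{e5}
\theta\le\fint_\Om u^+=\int_0^1\mu(t)\,dt<1.
\end{equation}

\medskip
\noindent\emph{Proof of Theorem \textup{\ref{the1}(i)}.}
We may assume that $\|u\|_\infty=1$. Define
\begin{equation}\label{e6}
b=\frac{m+2}{m}(1-\theta),\qquad
\sigma(s)=\Big(1-\frac{1-s}{b}\Big)^+,\qquad
g(t)=\sigma(\mu(t))^{1/m}.
\end{equation}
The hypothesis and \eqref{e5} give $0<b\le1$, so $\sigma(s)\le s$ on $[0,1]$.
By \eqref{e4} and \eqref{e5},
\begin{equation}\label{e7}
\fint_\Om g(u)|\nabla u|
\ge m\int_0^1\sigma(\mu)^{1/m}\mu^{1-1/m}
\ge m\int_0^1\sigma(\mu)
\ge m\Big(1-\frac{1-\theta}{b}\Big)=\frac{2m}{m+2}.
\end{equation}
For $0<s<1$, the set $\{x\in\Om:\mu(u(x))>s\}$ is the increasing union of the
sets $\{x\in\Om:u(x)\le t\}$ with $\mu(t)>s$. Its measure is therefore at most
$(1-s)|\Om|$, and so
\begin{equation}\label{e8}
\fint_\Om g(u)^2\le\int_0^1(1-s)\,(\sigma^{2/m})'(s)\,ds
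=\int_0^1\sigma(s)^{2/m}\,ds=\frac{mb}{m+2}=1-\theta .
\end{equation}
The Cauchy--Schwarz inequality now yields
\[
\frac{4m^2}{(m+2)^2}\le\bigg(\fint_\Om g(u)|\nabla u|\bigg)^2
\le(1-\theta)\fint_\Om|\nabla u|^2,
\]
which is \eqref{e1}.

Suppose that equality holds in \eqref{e1}, and hence throughout \eqref{e7}. If
$b<1$, then $\sigma(s)<s$ on $(0,1)$. Since $\mu<1$ on $(0,1)$ and
$\int_0^1\sigma(\mu)>0$, the second inequality in \eqref{e7} would be strict.
So $b=1$, that is, $\theta=2/(m+2)$. Equality in the third gives $u\ge0$.
Equality in the first shows that $\{u>t\}$ is a ball, up to a null set, for
almost every $t>0$ with $\mu(t)>0$. These balls are nested and have radius at
most $1$. Thus, after a translation, $u$ vanishes almost everywhere outside
$B_1$, and so $u\in H_0^1(B_1)$.

Let $w=(1-|x|^2)^+$. Then $-\Delta w=2m$ in $B_1$, and
$\int w=\int u=2\omega_m/(m+2)$. Together with equality in \eqref{e1}, this gives
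\begin{equation}\label{e9}
\int|\nabla w|^2=\int\nabla w\cdot\nabla u=\frac{4m\omega_m}{m+2}=\int|\nabla u|^2 .
\end{equation}
Hence $\int|\nabla(u-w)|^2=0$, and $u=w$. It follows that $|B_1\setminus\Om|=0$.
As $\Om$ is open and $|\Om|=|B_1|$, we get $\Om\subset B_1$. A continuous
function on $\R^m$ which belongs to $H_0^1(\Om)$ vanishes on $\R^m\setminus\Om$
except on a set of capacity zero \cite[Section 3.3]{HP}. So $B_1\setminus\Om$ has
capacity zero, and $u=2m\,v_\Om$. Conversely, for such an $\Om$ we have
$2m\,v_\Om=w$, and the above values of $\int w$ and $\int|\nabla w|^2$ give
equality in \eqref{e1}.
\hfill$\square$

\medskip
\noindent\emph{Proof of Theorem \textup{\ref{the1}(ii)} and \textup{(iii)}.}
Let $0\le u\in H_0^1(\Om)$ satisfy $\|u\|_\infty=1$ and $-\Delta u\le\Lambda$,
where $\Lambda>0$ is a constant, and put $\tau=2m/\Lambda$. For $0<t<t+h<1$, the
test function $\min\{(u-t)^+,h\}$ gives
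$\fint_\Om\one_{\{t<u\le t+h\}}|\nabla u|^2\le\Lambda h\mu(t)$. By \eqref{e4}
with $g=\one_{(t,t+h]}$ and the Cauchy--Schwarz inequality,
\[
m^2h^2\mu(t+h)^{2-2/m}\le\Lambda h\,\mu(t)\big(\mu(t)-\mu(t+h)\big).
\]
Since $\mu>0$ on $(0,1)$, letting $h\downarrow0$ shows that
$(\mu^{2/m})'\le-\tau$ almost everywhere in $(0,1)$. As $\mu$ is non-increasing,
we obtain Talenti's bound $\mu(t)^{2/m}\le1-\tau t$ on $(0,1)$. In particular
$\tau\le1$, and by convexity
\[
\mu(t)\le(1-\tau t)^{m/2}\le1-\tau+\tau(1-t)^{m/2}.
\]
Integration over $(0,1)$ gives $1-\theta\ge m\tau/(m+2)$, that is,
\[
\Lambda(1-\theta)\ge\frac{2m^2}{m+2}.
\]
The choice $u=\varphi_\Om/\|\varphi_\Om\|_\infty$, $\Lambda=\lambda_1(\Om)$ gives
\eqref{e3}. The choice $u=v_\Om/\|v_\Om\|_\infty$,
$\Lambda=\|v_\Om\|_\infty^{-1}$ gives the second inequality in \eqref{e2}. The
first follows from
$\int_\Om\varphi_\Om=\lambda_1(\Om)\int_\Om v_\Om\varphi_\Om
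\le\lambda_1(\Om)\|v_\Om\|_\infty\int_\Om\varphi_\Om$.
\hfill$\square$

\medskip

A footnote in \cite[Section 5]{BBK} conjectures that the function $f$ below has a
positive derivative when it is parametrised by the radius of the contact set. The
monotonicity which this would imply was established there for $m=2,3,4$. Using
$\sigma$ as a change of variable gives that monotonicity for all $m\ge2$.

\begin{remark}
Let $f(\theta)$ be the minimum of $(1-\theta)\int_{B_1}|\nabla u|^2$ over the
radially non-increasing $u\in H_0^1(B_1)$ with $0\le u\le1$ and
$\fint_{B_1}u=\theta$. Then $f$ is strictly increasing on $(0,1)$.
\end{remark}

\begin{proof}
Let $u(x)=U(|x|^m)$ be a minimiser. For an arbitrary $b\in(0,1)$ define $\sigma$
as in \eqref{e6}, and put $u_b(x)=U(1-b+b|x|^m)$. The mean of $u_b$ is
$\theta_b=b^{-1}\int_{1-b}^1U$. By continuity it takes every value in
$(0,\theta)$ as $b$ varies. Moreover $1-\theta_b\le(1-\theta)/b$, and
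\[
\int_{B_1}|\nabla u_b|^2=b\,m^2\omega_m\int_0^1\sigma(s)^{2-2/m}U'(s)^2\,ds
<b\int_{B_1}|\nabla u|^2,
\]
because $\sigma(s)<s$ on $(0,1)$. Hence $f(\theta_b)<f(\theta)$.
\end{proof}

\section{Proof of Theorem \ref{the2}}\label{sec3}

Let $R>2$, and let $y$ solve
\[
y''+\frac{m-1}{r}\,y'+y=0\quad(r>R),\qquad y(R)=1,\quad y'(R)=0.
\]
Since $y^2+y'^2$ is non-increasing, $y\le1$. As $R\to\infty$, the function
$y(R+\cdot)$ tends to the cosine on $[0,\pi]$. We fix $R$ so large that
$y(R+\pi)<0$. Put $w=1$ on $B_R$ and $w(x)=y(|x|)$ elsewhere. Then $w$ is of
class $C^1$, and $(\Delta+1)w=\one_{B_R}$.

Let $G(x)=\frac14(2\pi|x|)^{1-m/2}Y_{m/2-1}(|x|)$, where $Y_\nu$ is the Bessel
function of the second kind. This is a fundamental solution of $\Delta+1$. Near
$0$ it is asymptotic to a positive multiple of $\log|x|$ if $m=2$, and of
$-|x|^{2-m}$ if $m\ge3$. For $h>0$ let $P_h$ be the set of $p\in h\Z^m$ whose
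cube $p+[-h/2,h/2]^m$ lies in $B_R$, and define
\begin{equation}\label{e10}
u_h(x)=w(x)+h^m\sum_{p\in P_h}G(x-p)-\int_{B_R}G(x-z)\,dz .
\end{equation}
Off $P_h$ this function solves $-\Delta u_h=u_h$, and so is smooth. At the points
of $P_h$ it tends to $-\infty$, and we give it that value. Let
$K=\overline{B_{R+\pi}}$ and $K_h=K\setminus\bigcup_{p\in P_h}\overline{B(p;h/R)}$.
We claim that, uniformly as $h\downarrow0$,
\begin{equation}\label{e11}
u_h\le w+o(1)\ \text{ on }K,\qquad u_h\ge w-o(1)\ \text{ on }K_h.
\end{equation}

For small $\eta>0$, use a cut-off function to write $G=G_1+G_2$, with $G_1$
continuous and $-C|x|^{1-m}\one_{B_\eta}\le G_2\le0$, where $C=C(m)$. The
contribution of $G_1$ to \eqref{e10} is the error of a Riemann sum, and tends to
$0$ uniformly on $K$. The integral involving $G_2$ lies in
$[-Cm\omega_m\eta,0]$, and the sum involving $G_2$ is non-positive. If $x\in K_h$
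and $z$ lies in the cube of $p$, then $|x-z|\le M|x-p|$ with $M=1+R\sqrt m$.
Hence, for $x\in K_h$,
\[
h^m\sum_{p\in P_h}|G_2(x-p)|\le CM^{m-1}\int_{B(x;M\eta)}|x-z|^{1-m}\,dz
=CM^m m\omega_m\eta .
\]
Letting $h\downarrow0$ and then $\eta\downarrow0$ proves \eqref{e11}.

The set $D_h=B_R\cap K_h$ is a ball from which finitely many disjoint closed
balls inside it have been removed. It is connected, and
$|D_h|\ge(1-\omega_mR^{-m})|B_R|$. By \eqref{e11}, for small $h$ we have $u_h>0$
on $D_h$ and $u_h<0$ on $\partial K$. So the component $\Om_h$ of $\{u_h>0\}$
which contains $D_h$ lies in $K$. The function $u_h$ is smooth near
$\overline{\Om_h}$ and vanishes on $\partial\Om_h$. It is therefore a positive
Dirichlet eigenfunction of $\Om_h$, and hence the first one. By \eqref{e11},
\[
\liminf_{h\downarrow0}E(\Om_h)\ge\liminf_{h\downarrow0}\frac{|D_h|}{|K|}
\ge\big(1-\omega_mR^{-m}\big)\Big(\frac{R}{R+\pi}\Big)^m .
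\]
The right-hand side exceeds $1-\varepsilon$ for large $R$.
\hfill$\square$

\section{Proof of Theorem \ref{the3}}\label{sec4}

(i) We have $1\le Lv_\Om=1+Vv_\Om\le1+c\|v_\Om\|_\infty$. Both inequalities
follow from the maximum principle for $L$.

\medskip
\noindent(ii) The function $q=1-cv_{\Om,c}$ satisfies $\Delta q=cq$, and
$0\le q\le1$ by the maximum principle. Fix $x\in\Om$, and let
$r(z)=(4m^2/9+c|z-x|^2)^{1/2}$. Then $|\nabla r|^2\le c$ and $\Delta r\le3c/2$,
so $\Delta e^{r/2}\le c\,e^{r/2}$. For $0<\rho<d_\Om(x)$, the inequality
$q\le e^{-c^{1/2}\rho/2}e^{r/2}$ holds on $\partial B(x;\rho)$, and hence in
$B(x;\rho)$. Evaluate it at $x$, and let $\rho\uparrow d_\Om(x)$.

\medskip
\noindent(iii) Write $v=v_{\Om,V}$ and $\varphi=\varphi_{\Om,V}$, and let
$\lambda$ be the first eigenvalue of $L$. The assertion follows from
\[
\|\varphi\|_1=\lambda\int_\Om v\varphi\le\lambda\|v\|_2\|\varphi\|_2,\qquad
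\lambda\|v\|_2^2\le\int_\Om\big(|\nabla v|^2+Vv^2\big)=\|v\|_1 .
\]
\hfill$\square$

\medskip
\noindent\emph{Deduction of \textup{\cite[Theorem 1]{BBK}}.}
It is known that $\|v_\Om\|_\infty\le(4+3m\log2)/\lambda_1(\Om)$
\cite[Theorem 1]{BC}. So for $0\le V\le c$, part (i) gives
\[
N^{-1}\le\frac{\Phi(\Om,V)}{\Phi(\Om)}\le N,\qquad
N=1+\frac{(4+3m\log2)c}{\lambda_1(\Om)}\le2^{2(3m+4)c/\lambda_1(\Om)} .
\]
This contains the first two parts of that theorem, with a smaller constant.
Part (ii) gives
\[
1>\Phi(\Om,c)\ge1-e^{m/3}\fint_\Om e^{-c^{1/2}d_\Om/2},
\]
where the first inequality holds because $H_0^1(\Om)$ contains no non-zero
constant. As $e^{m/3}<2^{(m+4)/2}$, this implies the estimate in the third part.
Letting $c\to\infty$ shows that $\sup_V\Phi(\Om,V)=1$.

The remaining assertion there, that $\inf_V\Phi(\Om,V)=\Phi(\Om)$, is not correct
as stated: the infimum is $0$. Indeed, let $B\subset\Om$ be a ball,
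$V_n=n\one_{\Om\setminus B}$ and $v_n=v_{\Om,V_n}$. Then $v_n\ge v_B$ on $B$, and
$n\int_{\Om\setminus B}v_n^2\le\|v_n\|_1\le\|v_\Om\|_1$. Hence
$\limsup_n\Phi(\Om,V_n)\le|B|/|\Om|$, which can be made arbitrarily small.

\medskip
\noindent\emph{Deduction of \textup{\cite[Theorem 4]{BBK}}.}
Let $v_n=v_{\Om_n,V_n}$ and $\varphi_n=\varphi_{\Om_n,V_n}$, with
$\|\varphi_n\|_2=1$. Suppose that $(v_n)$ localises or $\kappa$-localises in
$L^1$, so that there are measurable sets $A_n\subset\Om_n$ with
\[
\frac{|A_n|}{|\Om_n|}\to0,\qquad \frac{1}{\|v_n\|_1}\int_{A_n}v_n\to\kappa>0 .
\]
(The definition in \cite{BBK} has an upper limit here, which the proof there
treats as a limit. If it is not one, we work along a subsequence which attains
it.) Since $\int_{A_n}v_n\le|A_n|^{1/2}\|v_n\|_2$, we have
\[
\varepsilon_n:=\frac{\|v_n\|_1}{|\Om_n|^{1/2}\|v_n\|_2}\to0,
\]
and part (iii) gives $\|\varphi_n\|_1\le\varepsilon_n|\Om_n|^{1/2}$. By the
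inequality $\|f\|_2^2\le\|f\|_1\|f\|_\infty$, both $\Phi(\Om_n,V_n)$ and
$E(\Om_n,V_n)$ are at most $\varepsilon_n^2$, and so tend to $0$. Finally
(compare \cite[Lemma 3]{BDDG}), the sets $S_n=\{\varphi_n>|\Om_n|^{-1/2}\}$
satisfy $|S_n|\le\varepsilon_n|\Om_n|$ and
$\int_{\Om_n\setminus S_n}\varphi_n^2\le\varepsilon_n$. Thus $(\varphi_n)$
localises in $L^2$.

\end{document}
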